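\documentclass[onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\code}{\mathcal{C}}
\newcommand{\Lst}{\mathcal{L}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dH}{\mathrm{d}_{\mathrm{H}}}
\newcommand{\tL}{\tau_{\mathrm{L}}}
\newcommand{\tP}{\tau_{\mathrm{P}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Sharp List-Decoding Bounds for Locally Repairable\\ and Partial MDS Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holzbaur, Puchinger, and Wachter-Zeh showed that a locally repairable code (LRC) of length $n$ with $\mu$ repair sets can be list-decoded beyond the Johnson radius, with a list size bounded by a polynomial in $n$ whose degree grows with $\mu$. Here the list size is reduced to $2^{O(\mu)}$, independently of the length and the alphabet, at every fixed fraction of a threshold radius that is at least theirs. The radius and the list size are both shown to be optimal. For constant relative distances, the logarithm of the worst-case list size is bounded below the Johnson radius, has order $\mu$ from there to the threshold, and has order $n$ above the threshold. At $\eps n$ errors beyond the Johnson radius and for large $\mu$, it has order $\eps^2\mu$ up to a factor $\log(1/\eps)$. For LRCs that are subcodes of Reed--Solomon codes, a decoder with running time $4^\mu\,\mathrm{poly}(n,q)$ is given.
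The threshold of partial MDS (PMDS) codes is determined as well. Asymptotically it exceeds that of general LRCs at all rates, and at low rates it equals the Johnson radius of an MDS code of the same rate.
\end{abstract}

\section{Introduction}

Distributed storage systems use \emph{locally repairable codes} (LRCs) \cite{GHSY,KPLK,TB} because a failed node can be rebuilt from a small repair set. \emph{Partial MDS} (PMDS) codes \cite{BHH,GHJY} are the LRCs that correct every erasure pattern permitted by the locality constraints. Both classes are designed for erasures. Stale or corrupted nodes cause errors, however, and it is natural to ask how far the redundancy spent on locality helps against them. List decoding makes this question precise. Every code of length $n$ and distance $d$ has short lists below the Johnson radius $J(n,d)$ \cite{Johnson,GSext}, and for general codes this radius cannot be improved \cite{GRS,GSh}.

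Holzbaur, Puchinger, and Wachter-Zeh \cite{HPW}, extending \cite{HW}, showed that locality does help. Consider an LRC with $\mu$ disjoint repair sets of size $n_l$ and local distance $\varrho$, where $\mu\varrho>d$. Their main theorem \cite[Thm.~3]{HPW} gives the radius and the list size
\begin{equation}\label{eq:old}
\tau_g=\frac d\varrho\,J(n_l,\varrho)>J(n,d),\qquad L\le\binom{\mu}{\sigma}L_l^{\,\sigma}L',\qquad \sigma=\Big\lceil\mu-\frac d\varrho\Big\rceil .
\end{equation}
Here $L_l$ is the list size of a local code at its Johnson radius and $L'$ is the list size of a shortened code. As $L_l$ can grow with $n_l$, the bound is a polynomial in $n$ whose degree grows with $\sigma$. They observe that the bound is not tight and pose the reduction of the list size and the complexity as an open problem. They prove no converse.

Other work treats different questions or special codes. Cadambe and Mazumdar \cite{CM} bound the rate of list-decodable LRCs. Reed--Solomon (RS) codes over prime fields were recently shown to be efficiently list-decodable up to capacity \cite{BCPZZ,Jer}. This covers their subcodes, such as Tamo--Barg codes over prime fields, and for those it gives a larger radius than any result below. In small characteristic the corresponding statement is false \cite{AGG,Zhu}. We are not aware of an improvement of \eqref{eq:old}, beyond those in \cite{HPW}, that holds for all LRCs or for all PMDS codes.

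\textbf{Our Contribution:}
We determine both the radius and the order of the logarithm of the list size.
\begin{itemize}
\item For an explicit radius $\tL\ge\tau_g$, every ball of radius $t<\tL$ contains at most $60^\mu(1-t/\tL)^{-2}$ codewords (Corollary~\ref{cor:lrc}). The bound does not depend on $n_l$ or on the alphabet.
\item At radius $J(n,d)+\eps n$ the list size is $\exp(O((1+\eps^2\mu)\log(1/\eps)))$ (Theorem~\ref{thm:near}). Hence, when the relative local distance exceeds the global one by a constant, lists remain polynomial for $\Omega(n/\sqrt\mu)$ errors beyond the Johnson radius, however large $\mu$ is.
\item For subcodes of RS codes, the list can be computed in time $4^\mu\,\mathrm{poly}(n,q)$ (Theorem~\ref{thm:alg}).
\item PMDS codes have a larger radius $\tP$, which passes the Johnson radius without the condition $\mu\varrho>d$ (Theorem~\ref{thm:pmds}).
\item Both radii are optimal, and the exponential dependence on $\mu$ is necessary (Theorems~\ref{thm:conv} and~\ref{thm:convopt}). Between the Johnson radius and the threshold, the worst-case list size is polynomial in $n$ if and only if $\mu=O(\log n)$. This also holds within linear codes, optimal LRCs, and PMDS codes.
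\end{itemize}
Up to rounding, $\tL$ is the refined radius noted in \cite[Rem.~6]{HPW}. What is new for general LRCs is the list size and the proof that no larger radius is possible.

\textbf{Structure of the Paper:}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:list} proves the upper bounds on the list size, and Section~\ref{sec:grs} gives the decoder. Section~\ref{sec:pmds} treats PMDS codes and Section~\ref{sec:conv} the lower bounds. Section~\ref{sec:concl} lists what remains open. Three auxiliary lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $[a]=\{1,\dots,a\}$, $x_+=\max\{x,0\}$, and $\dH$ for the Hamming distance. Codes are $q$-ary and need not be linear unless this is stated.

\subsection{Locally Repairable and Partial MDS Codes}

\begin{definition}
A code $\code$ of length $n=\mu n_l$ and distance at least $d$ is an \emph{LRC with local distance $\varrho$}, where $2\le\varrho\le n_l$, if $[n]$ is partitioned into repair sets $\Rs_1,\dots,\Rs_\mu$ of size $n_l$ such that distinct words of each local code $\code|_{\Rs_j}$ have distance at least $\varrho$.
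\end{definition}

Put $r=n_l-\varrho+1$. For a linear LRC of dimension $k$ we assume $r\mid k$, as in \cite{HPW}, and set
\[
h=\mu r-k,\qquad m=\mu-k/r+1 .
\]
The Singleton-like bound \cite{GHSY,KPLK} then reads $d\le(m-1)n_l+\varrho$, and the code is \emph{optimal} if equality holds.

\begin{definition}
A linear LRC of dimension $k$ is a \emph{PMDS code} if its local codes are $[n_l,r,\varrho]$ MDS codes and deleting any $\varrho-1$ positions from each repair set leaves a $[\mu r,k,h+1]$ MDS code.
\end{definition}

PMDS codes are optimal LRCs.

\subsection{The Johnson Radius}

Let $\theta=1-1/q$ or $\theta=1$. Unless one of them is specified, all upper bounds hold for both choices, the second being alphabet-independent. For real $N>0$ and $t\ge0$ define
\[
\Phi(N,t)=\theta N\Big(1-\big(1-\tfrac{t}{\theta N}\big)_+^2\Big),
\]
and set $\Phi(0,t)=0$. For $t\le\theta N$ this equals $2t-t^2/(\theta N)$. The function $\Phi$ is homogeneous of degree one, nondecreasing in both arguments, and $2$-Lipschitz in $t$. The Johnson radius is
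\[
J(N,D)=\theta N\Big(1-\sqrt{1-\tfrac{D}{\theta N}}\Big)\in[D/2,D]\qquad\text{for }0<D\le\theta N,
\]
and $J(N,D)=\infty$ for $D>\theta N$. Thus $t<J(N,D)$ if and only if $\Phi(N,t)<D$. We recall the geometric form of the Johnson bound \cite{GSext}.

\begin{lemma}\label{lem:johnson}
Let $\Lst$ be a nonempty set of words of length $N$ within distance $t$ of a word $w$. For independent uniform $x,y\in\Lst$ we have $\mathbb E\,\dH(x,y)\le\Phi(N,t)$. If $\Lst$ has distance at least $D>\Phi(N,t)$, then $|\Lst|\le D/(D-\Phi(N,t))$.
\end{lemma}
\begin{IEEEproof}
Represent the symbols by unit vectors with pairwise inner product $1-1/\theta$, that is, by a regular simplex or an orthonormal system. Concatenating these and dividing by $\sqrt N$ gives unit vectors $v(x)$ with
\begin{equation}\label{eq:embed}
\langle v(x),v(y)\rangle=1-\frac{\dH(x,y)}{\theta N}.
\end{equation}
Their mean $\bar v$ over $\Lst$ satisfies $\langle\bar v,v(w)\rangle\ge1-t/(\theta N)$. Hence $1-\mathbb E\,\dH(x,y)/(\theta N)=\|\bar v\|^2\ge(1-t/(\theta N))_+^2$. The second claim follows from $\mathbb E\,\dH(x,y)\ge D(1-1/|\Lst|)$.
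\end{IEEEproof}

\section{List Size of Locally Repairable Codes}\label{sec:list}

\subsection{New List-Size Bound}

To treat LRCs and PMDS codes together, we record how the distance between two codewords depends on the number of repair sets in which they differ.

\begin{definition}
A \emph{profile} of an LRC is a sequence of integers $d_1,\dots,d_\mu\in[d,n]$ such that $d_s/s$ is nonincreasing and codewords that differ in exactly $s$ repair sets have distance at least $d_s$. For a profile we set
\[
\tau^*=\min\Big\{d,\ \min_{s\in[\mu]}J(sn_l,d_s)\Big\},\qquad
\Lambda_s(t)=\frac{d_s}{d_s-\Phi(sn_l,t)}\quad(0\le t<\tau^*).
\]
\end{definition}

Every LRC has the profile $d_s=\max\{d,s\varrho\}$, whose radius $\tau^*$ we denote by $\tL$. The number $\Lambda_s(t)$ is the Johnson bound for length $sn_l$ and distance $d_s$.

The proof fixes a frequent local codeword repeatedly, as in the sunflower lemma \cite{ER}. We arrange that each step uses up at least $\varrho/2$ errors. Gopalan, Guruswami, and Raghavendra \cite{GGR} use a similar idea for interleaved codes.

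\begin{lemma}\label{lem:step}
Let $S\subseteq[\mu]$ with $|S|=s\ge1$. Let $\Lst$ be a nonempty set of codewords that agree outside the repair sets indexed by $S$ and are within distance $t<\tau^*$ of a word $w$ on these sets. Then for some $j\in S$, at least $|\Lst|/\Lambda_s(t)$ words of $\Lst$ have the same restriction to $\Rs_j$.
\end{lemma}
\begin{IEEEproof}
Let $f_j(u)$ be the fraction of $\Lst$ with restriction $u$ to $\Rs_j$. Codewords that differ in $s'\le s$ repair sets have distance at least $s'd_s/s$. Lemma~\ref{lem:johnson} therefore gives, for any $t$,
\begin{equation}\label{eq:collision}
\frac{d_s}{s}\sum_{j\in S}\Big(1-\sum_uf_j(u)^2\Big)\le\Phi(sn_l,t).
\end{equation}
Hence some $j$ has $\max_uf_j(u)\ge\sum_uf_j(u)^2\ge1-\Phi(sn_l,t)/d_s$.
\end{IEEEproof}

\begin{lemma}\label{lem:ratio}
If $0\le t_1<t_2\le\tau^*$, then $\Lambda_s(t_1)\le(1-t_1/t_2)^{-2}$ for all $s$.
\end{lemma}
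\begin{IEEEproof}
Let $N=\max\{sn_l,t_2/\theta\}$. Then $\Phi(N,t_2)$ equals $\Phi(sn_l,t_2)$ or $t_2$, and both are at most $d_s$. Since $\theta N\ge t_2$,
\[
\frac{\Phi(sn_l,t_1)}{d_s}\le\frac{\Phi(N,t_1)}{\Phi(N,t_2)}=\frac{t_1}{t_2}\cdot\frac{2\theta N-t_1}{2\theta N-t_2}\le\frac{t_1}{t_2}\Big(2-\frac{t_1}{t_2}\Big)=1-\Big(1-\frac{t_1}{t_2}\Big)^2 ,
\]
which is the claim.
\end{IEEEproof}

\begin{theorem}[List Size of LRCs]\label{thm:main}
Let $\code$ be an LRC with profile $(d_s)$, let $0\le t<\tau^*$, and put $K=\max\{1,2t/(\mu\varrho)\}$. The number $L$ of codewords in any ball of radius $t$ satisfies
\begin{equation}\label{eq:main}
L\le(2e^2K^2)^\mu\max_s\Lambda_s(t)\le\frac{(2e^2K^2)^\mu}{(1-t/\tau^*)^2}.
\end{equation}
It also satisfies
\begin{equation}\label{eq:product}
L\le\prod_{s:\ d_s\le sn_l}\Lambda_s(t).
\end{equation}
\end{theorem}
\begin{IEEEproof}
Let $w$ be the center. For $S\subseteq[\mu]$, let $\Lst_S$ consist of the codewords in the ball that have distance at least $\varrho/2$ from $w$ in exactly the repair sets indexed by $S$. At most one local codeword is at distance less than $\varrho/2$ from a given word. So the words of $\Lst_S$ agree outside these sets, and $|\Lst_\emptyset|\le1$.

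Suppose $|S|=s\ge1$ and $\Lst_S\ne\emptyset$, so that $s\varrho/2\le t$. Apply Lemma~\ref{lem:step} $s$ times, each time passing to the sublist it provides and removing $j$ from $S$. After $i$ steps, the surviving words are within distance $t-i\varrho/2$ of $w$ on the remaining $s-i$ sets. After $s$ steps one word is left. By Lemma~\ref{lem:ratio} with $t_1=t-i\varrho/2$ and $t_2=t$,
\[
|\Lst_S|\le\prod_{i=0}^{s-1}\Lambda_{s-i}\big(t-\tfrac{i\varrho}2\big)\le\Lambda_s(t)\prod_{i=1}^{s-1}\Big(\frac{2t}{i\varrho}\Big)^2\le\Lambda_s(t)\Big(\frac{(K\mu)^{s-1}}{(s-1)!}\Big)^2\le\Lambda_s(t)(eK)^{2\mu}.
\]
Summing over the $2^\mu$ sets $S$ gives the first inequality in \eqref{eq:main}. The second is Lemma~\ref{lem:ratio} with $t_2=\tau^*$.

For \eqref{eq:product}, apply Lemma~\ref{lem:step} to the whole list with $s=\mu,\mu-1,\dots$, and stop when $s=0$ or $d_s>sn_l$. In the latter case $d_{s'}>s'n_l$ for all $s'\le s$, so only one word is left.
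\end{IEEEproof}

\begin{corollary}\label{cor:lrc}
Let $\mu\varrho\ge d$ and $\varrho\le\theta n_l$. Then $\tau_g\le\tL\le\lceil d/\varrho\rceil J(n_l,\varrho)$. For every integer $0\le t<\tL$, the list size of the LRC at radius $t$ is at most
\[
60^\mu\min\big\{(1-t/\tL)^{-2},\ qn^2\big\}.
\]
For $\theta=1$, the term $qn^2$ can be replaced by $n^2$.
\end{corollary}
\begin{IEEEproof}
Let $s_1=d/\varrho$. By homogeneity, $\tau_g=J(s_1n_l,d)\le d$. For $s\le s_1$ we have $J(sn_l,d)\ge\tau_g$. For $s\ge s_1$ we have $J(sn_l,s\varrho)=sJ(n_l,\varrho)\ge\tau_g$. This proves $\tL\ge\tau_g$, and $s=\lceil s_1\rceil$ gives the upper bound.

Since $t<d\le\mu\varrho$, we have $K\le2$, and $8e^2<60$. Finally, $d_s-\Phi(sn_l,t)$ is a positive rational number with denominator at most $qn$, or at most $n$ if $\theta=1$.
\end{IEEEproof}

If $\mu\varrho\le d$, then $\tL=\min\{d,J(n,d)\}$. The constant $60$ is not optimized. For short codes, \eqref{eq:product} and Theorem~\ref{thm:alg} give better numbers.

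\subsection{Radii Close to the Johnson Radius}

Near the Johnson radius the exponent in Theorem~\ref{thm:main} can be reduced. The reason is that a constant part of each embedded codeword lies in a space of dimension $O(\mu)$, spanned by frequent local codewords. The next lemma shows that the linear programming bound for spherical codes \cite{KL} needs only this part. Its proof ends with a rank argument as in \cite{Alon}.

\begin{lemma}\label{lem:lp}
Let $D\ge3$, $g>0$, and $0<\lambda\le1/6$. Let $z_1,\dots,z_L$ be real vectors of norm at most $1$ with $\langle z_i,z_j\rangle\le\lambda g$ for $i\ne j$. Suppose that their projections to some subspace of dimension at most $D$ all have squared norm at least $g$. Then
\[
L\le\frac1{\lambda g}\binom{D+\ell}{\ell},\qquad\ell=\lceil16\lambda^2D\rceil .
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:lp}.
\end{IEEEproof}

\begin{theorem}\label{thm:near}
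For all $\delta,\gamma\in(0,1)$ there are $A,\eps_0>0$ with the following property. Let $\code$ be an LRC with $\delta n\le d\le\theta n$ and a profile with $d_\mu\ge d+\gamma n$. Then for $0<\eps\le\eps_0$, every ball of radius $J(n,d)+\eps n$ contains at most
\[
\exp\big(A(1+\eps^2\mu)\ln(1/\eps)\big)
\]
codewords.
\end{theorem}
\begin{IEEEproof}
Put $g=\gamma\delta^2/32$ and $\eps_0=g/24\le\gamma/4$. Let $t=J(n,d)+\eps n$, so that $\Phi(n,t)\le d+2\eps n\le d_\mu-\gamma n/2$. Let $\Lst\neq\emptyset$ be the list around $w$, and define $f_j$ as in Lemma~\ref{lem:step}. By \eqref{eq:collision} with $s=\mu$, the mean of $f_j(c|_{\Rs_j})$ over $c\in\Lst$ and $j\in[\mu]$ is at least $\gamma/2$.

Call $u$ \emph{frequent} in $\Rs_j$ if $f_j(u)\ge\gamma/4$. The restriction $c|_{\Rs_j}$ is then frequent for at least a $\gamma/4$ fraction of the pairs $(c,j)$. Hence there is a sublist $\Lst'$ with $|\Lst'|\ge\gamma|\Lst|/8$ whose words are each frequent in at least $\gamma\mu/8$ repair sets.

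Let $\beta=(1-t/(\theta n))_+$ and $z_c=v(c)-\beta v(w)$, with $v$ as in \eqref{eq:embed}. Then $\|z_c\|^2\le1-\beta^2$, and for $c\ne c'$,
\[
\langle z_c,z_{c'}\rangle\le1-\frac d{\theta n}-\beta^2=\frac{\Phi(n,t)-d}{\theta n}\le4\eps .
\]
The component of $z_c$ belonging to $\Rs_j$ depends only on $c|_{\Rs_j}$. Its norm is at least $(1-\beta)/\sqrt\mu\ge\delta/(2\sqrt\mu)$, because $t\ge d/2$. Let $W$ be the span of the components of all frequent local codewords in all repair sets. Then $\dim W\le D:=\lceil4\mu/\gamma\rceil$. Components in different repair sets are orthogonal, so for $c\in\Lst'$ the projection of $z_c$ to $W$ has squared norm at least $(\gamma/8)(\delta^2/4)=g$.

Lemma~\ref{lem:lp} with $\lambda=4\eps/g$ now gives
\[
|\Lst|\le\frac{2}{\gamma\eps}\binom{D+\ell}{\ell}\le\frac2{\gamma\eps}\big(e(1+\lambda^{-2})\big)^{\ell}.
\]
The claim follows since $\ell=O(1+\eps^2\mu)$.
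\end{IEEEproof}

For a general LRC the hypothesis is $\varrho/n_l\ge d/n+\gamma$. Taking $\eps=\eps_0/\sqrt\mu$ gives lists of size $(2\mu)^{O(1)}$ at $\eps_0\sqrt{n\,n_l}$ errors beyond the Johnson radius, with no restriction on $\mu$.

\section{List Decoding of GRS-Subcode LRCs}\label{sec:grs}

In this section $\theta=1$ and $J_l=J(n_l,\varrho)$. A \emph{GRS-subcode LRC} is a linear subcode of an $[n,n-d+1,d]$ generalized RS (GRS) code whose local codes lie in $[n_l,r,\varrho]$ GRS codes. Tamo--Barg codes \cite{TB} are an example. We use the Guruswami--Sudan algorithm \cite{GS}, which finds all words of an $[N,N-D+1,D]$ GRS code within any radius $t<J(N,D)$ in deterministic time $\mathrm{poly}(N,q)$.

As in the decoding of concatenated codes \cite{Forney,GSconcat}, we weight the local candidates by their distance to the received word. The following weights sum to at most one, which removes the factor $L_l^\sigma$ from \eqref{eq:old}.

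\begin{lemma}\label{lem:kraft}
Let $\mathcal B$ be a code of length $n_l$ and distance at least $\varrho$. For every word $w$,
\[
\sum_{u\in\mathcal B}\Big(1-\frac{\dH(u,w)}{J_l}\Big)_+\le1 .
\]
\end{lemma}
\begin{IEEEproof}
Let $\alpha=\sqrt{1-\varrho/n_l}$, so that $J_l=(1-\alpha)n_l$. Suppose that $M\ge1$ terms are positive, and let $a>\alpha$ be the mean relative agreement of these words with $w$. If $M_i$ of them agree with $w$ at position $i$, then
\[
n_lM^2a^2\le\sum_iM_i^2\le n_l\big(Ma+M(M-1)\alpha^2\big).
\]
Thus $M(a^2-\alpha^2)\le a-\alpha^2$, and the sum equals
\[
\frac{M(a-\alpha)}{1-\alpha}\le\frac{a-\alpha^2}{(a+\alpha)(1-\alpha)}=\frac{a-\alpha^2}{a-\alpha^2+\alpha(1-a)}\le1 ,
\]
as claimed.
\end{IEEEproof}

\begin{theorem}\label{thm:alg}
Let $t\ge0$ and $0\le s_0<\mu$ be integers with $t<(s_0+1)J_l$ and $t<J(s_0n_l,d)$. Put
\[
\sigma=\mu-s_0,\qquad P=\prod_{s=s_0+1}^\mu\frac{s}{s-t/J_l}.
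\]
\begin{enumerate}
\item Every LRC has list size at most $P\,\lfloor d/(d-\Phi(s_0n_l,t))\rfloor$ at radius $t$, and $P\le\frac{\sigma}{s_0+1-t/J_l}\binom\mu\sigma\le2n^2\binom\mu\sigma$.
\item For a GRS-subcode LRC, the list can be computed deterministically in time $4^\mu\,\mathrm{poly}(n,q)$.
\end{enumerate}
Such an $s_0$ exists for every integer $t$ with $J(n,d)\le t<\tL$.
\end{theorem}
\begin{IEEEproof}
For the last claim, note that $t<\max\{sJ_l,J(sn_l,d)\}$ for all $s\in[\mu]$. The case $s=\mu$ gives $t<\mu J_l$, so $s_0=\lfloor t/J_l\rfloor$ satisfies all conditions.

Let $w$ be the received word and $x_j(u)=(1-\dH(u,w|_{\Rs_j})/J_l)_+$. Every codeword $c$ in the list satisfies
\begin{equation}\label{eq:weights}
\sum_{j\in S}x_j(c|_{\Rs_j})\ge|S|-t/J_l\qquad\text{for all }S\subseteq[\mu].
\end{equation}

1) Let a sublist $\Lst$ agree outside $S$, where $|S|=s>s_0$. Let $M$ be the largest number of its words that share a restriction to one of the sets indexed by $S$. Summing \eqref{eq:weights} over $\Lst$ and using Lemma~\ref{lem:kraft} gives $|\Lst|(s-t/J_l)\le sM$. We pass to these $M$ words and repeat until $s=s_0$. Lemma~\ref{lem:johnson} bounds what is left.

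The denominators in $P$ are at least $s_0+1-t/J_l,1,2,\dots,\sigma-1$, which gives the first bound on $P$. With $N=(s_0+1)n_l$, the number $(s_0+1)\varrho-\Phi(N,t)$ is a positive multiple of $1/N$. As $\Phi$ is $2$-Lipschitz, $(s_0+1)J_l-t\ge1/(2n)$, which gives the second.

2) The decoder has three steps.
\begin{itemize}
\item In each local GRS code, find all words $u$ with $x_j(u)>0$.
\item For each $I\subseteq[\mu]$ of size $\sigma$ and each tuple $(u_j)_{j\in I}$ with $\prod_{j\in I}x_j(u_j)\ge1/P$, find all words of the global GRS code that have these restrictions and are within distance $t$ of $w$ on the other positions.
\item Output the words found that lie in $\code$ and are within distance $t$ of $w$.
\end{itemize}
The words with prescribed restrictions, if any exist, form a coset of a shortened code of length $s_0n_l$. That code is zero or a GRS code of distance $d$, so each search takes polynomial time.

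Given $c$ in the list, choose $\sigma$ repair sets greedily by weight. By \eqref{eq:weights}, the set chosen when $s$ sets remain has weight at least $1-t/(sJ_l)$. The product of the weights is therefore at least $1/P$, and $c$ is found.

For fixed $I$, Lemma~\ref{lem:kraft} shows that the products sum to at most one, so at most $P$ tuples qualify. The same holds for their prefixes, since all weights are at most one. A depth-first search thus lists them in time $P\,\mathrm{poly}(n)$. In total there are at most $\binom\mu\sigma P\le2n^24^\mu$ tuples.
\end{IEEEproof}

\begin{remark}
The rounding gain of \cite[Rem.~6]{HPW} can be kept by replacing $J_l$ with $T=\lceil J_l\rceil$. For the words at distance less than $J_l$, subtract $\alpha$ from each entry of the indicator vector of the agreement set. The resulting vectors have pairwise negative inner products and lie in an open half-space, so there are at most $n_l$ of them. Each weight grows by at most $1/T$, so the weights sum to at most $1+2n_l/\varrho$. The list size and the running time grow by at most the $\sigma$-th power of this number.
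\end{remark}

\begin{example}\label{ex:500}
Consider the optimal LRC with $(n,k,r,\varrho)=(500,99,33,68)$, for which $d=268$ and $\mu=5$. At $t=171$, the list-size bound reported in \cite{HPW} is about $2.2\times10^6$. Theorem~\ref{thm:alg} with $s_0=3$ has $P<300$ and gives a list size below $3300$.
\end{example}

\section{List Decoding of PMDS Codes}\label{sec:pmds}

In a PMDS code, a codeword that is spread over many repair sets has weight well above $d$. Theorem~\ref{thm:main} turns this into a larger radius. We again take $\theta=1$.

\begin{lemma}\label{lem:pmdsprofile}
A PMDS code has the profile $d_s=\max\{d,\ h+1+s(\varrho-1)\}$.
\end{lemma}
\begin{IEEEproof}
Let a codeword be nonzero in exactly $s\ge1$ repair sets. Delete $\varrho-1$ nonzero positions from each of these, and any $\varrho-1$ positions from each of the others. What remains is a nonzero word of a code of distance $h+1$. Moreover, $d_s/s$ is nonincreasing and $d_\mu=n-k+1\le n$.
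\end{IEEEproof}

\begin{theorem}[List Decoding of PMDS Codes]\label{thm:pmds}
For every PMDS code, Theorem~\ref{thm:main} holds with the radius
\[
\tP=\min_{m\le s\le\mu}\Big(sn_l-\sqrt{sn_l(sr-h-1)}\Big).
\]
With $\zeta=\sqrt{(\varrho-1)/n_l}$, we have $\hat\tau\le\tP\le\hat\tau+n_l$, where
\[
\hat\tau=\begin{cases}n-\sqrt{n(k-1)},&\text{if }\zeta n<n-\sqrt{n(k-1)},\\[1mm]
\dfrac{h+1}{2(1-\zeta)},&\text{otherwise.}\end{cases}
\]
\end{theorem}
\begin{IEEEproof}
For $s<m$ we have $d_s>sn_l$. For $s\ge m$ we have $d_s=h+1+s(\varrho-1)$. Since $d_m=d\le mn_l$, also $J(mn_l,d_m)\le d$. Hence $\tau^*=\tP$.

Let $t<\hat\tau$, $N=sn_l$, and $t'=\min\{t,N\}$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:amgm}
d_s-\Phi(N,t)\ge h+1-2t'+\zeta^2N+\frac{t'^2}{N}\ge h+1-2(1-\zeta)t' .
\end{equation}
In the second case the right side is positive. In the first case, $\hat\tau=J(n,n-k+1)$, and we use $n-k+1=h+1+\zeta^2n$. If $t'\ge\zeta n$, the middle term of \eqref{eq:amgm} decreases in $N\le n$, so it is at least $n-k+1-\Phi(n,t')>0$. If $t'<\zeta n$, the right side exceeds
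\[
h+1-2(1-\zeta)\zeta n=n-k+1-\Phi(n,\zeta n)>0 .
\]
Thus $\tP\ge\hat\tau$.

In the first case, $s=\mu$ gives $\tP=\hat\tau$. In the second case the expression just displayed is at most zero, so $s_1=\hat\tau/(\zeta n_l)\le\mu$. Also $s_1\ge(h+1)/r$, because $2\zeta\le1+\zeta$ and $r=(1-\zeta^2)n_l$. Hence $m\le\lceil s_1\rceil\le\mu$. Direct substitution gives $J(s_1n_l,h+1+s_1(\varrho-1))=\hat\tau$. By homogeneity and monotonicity, $\tP\le\hat\tau\lceil s_1\rceil/s_1\le\hat\tau+n_l$.
\end{IEEEproof}

\begin{remark}\label{rem:rates}
Let $\mu,n_l\to\infty$ with $k/n\to R$ and $r/n_l\to R_l$, where $0<R<R_l<1$. Then $d/n\to\delta=1-R/R_l$, and
\[
\frac{\tL}n\to\frac{\delta}{1+\sqrt{\min\{R_l,R/R_l\}}},\qquad
\frac{\tP}n\to\begin{cases}1-\sqrt R,&\text{if }\sqrt R+\sqrt{1-R_l}\le1,\\[1mm]
\delta\,\dfrac{1+\sqrt{1-R_l}}2,&\text{otherwise.}\end{cases}
\]
The PMDS limit always lies strictly between the LRC limit and $\delta$. To see this, write $\zeta=\sqrt{1-R_l}$. In the first case $\sqrt R<R_l$, and so $1-\sqrt{R/R_l}<1-\sqrt R<\delta$. In the second case $\min\{R_l,R/R_l\}\ge(1-\zeta)/(1+\zeta)$, so the LRC limit is at most $\delta(1+\zeta)/(1+\zeta+\sqrt{1-\zeta^2})<\delta(1+\zeta)/2$.

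In the first case the radius is the Johnson radius of an MDS code of rate $R$, although the distance of a PMDS code is smaller. Table~\ref{tab:radii} gives some values.
\end{remark}

\begin{table}[h]
\centering
\caption{Limits of the relative decoding radii.}\label{tab:radii}
\begin{tabular}{ccc|ccc}
$R_l$&$R$&$\delta$&Johnson&LRC&PMDS\\\hline
0.5&0.40&0.200&0.106&0.117&0.171\\
0.8&0.40&0.500&0.293&0.293&0.362\\
0.9&0.25&0.722&0.473&0.473&0.500
\end{tabular}
\end{table}

\begin{example}
For the parameters of Example~\ref{ex:500}, the Johnson radius allows $159$ errors. The main theorem of \cite{HPW} allows $171$, and its refinement allows $175$. For a PMDS code, $\tP\approx202.02$. At $t=200$, the bound \eqref{eq:product} is $201\cdot\frac{335}{35}\cdot\frac{402}{82}<10^4$.
\end{example}

\section{Optimality of the Bounds}\label{sec:conv}

We consider any sequence of parameters with $n\to\infty$ and
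\begin{equation}\label{eq:regime}
\frac dn\to\delta,\qquad\frac\varrho{n_l}\to\delta_l,\qquad\frac tn\to p,\qquad\frac{\tau^*}n\to p^*,\qquad0<\delta,\delta_l<\theta .
\end{equation}
The number $\mu$ may be fixed or grow at any speed. Put $p_J=J(1,\delta)\le p^*$ and $\phi(x)=\Phi(1,x)$. Implied constants may depend on $q$ and on the limits.

\subsection{General and Linear LRCs}

Fix $q$, let $\theta=1-1/q$, and take $\tau^*=\tL$. Let $L^*$ be the largest number of codewords in a ball of radius $t$ over all LRCs with the given parameters. For a prime power $q$, let $L^*_{\mathrm{lin}}$ be the same maximum over linear LRCs, here of any dimension.

We need two auxiliary constructions of codes without locality. The first is the standard example for the tightness of the Johnson bound \cite{GRS}.

\begin{lemma}\label{lem:random}
Let $0<x<\theta$ and $0<\eta<\phi(x)$. For every $N$ there is a code of length $N$ and distance at least $(\phi(x)-\eta)N$ with at least $e^{\eta^2N}-1$ words, all of weight at most $(x+\eta)N$.
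\end{lemma}
\begin{IEEEproof}
Draw $M=\lceil e^{\eta^2N}\rceil-1$ words with independent symbols, each zero with probability $1-x$ and otherwise uniform among the nonzero symbols. Two symbols differ with probability $\phi(x)$. By Hoeffding's inequality, each of the at most $M^2$ weight and distance conditions fails with probability at most $e^{-2\eta^2N}<M^{-2}$.
\end{IEEEproof}

The second is a linear version with a block structure. It combines the dense cosets of Dumer, Micciancio, and Sudan \cite{DMS} with distance amplification in the style of \cite{ABNNR}. For binary linear codes, superpolynomial lists near the Johnson radius are due to Guruswami and Shparlinski \cite{GSh}.

\begin{lemma}\label{lem:linear}
Let $q$ be a prime power, $0<x<\theta$, and $\eta>0$. There is $c>0$ such that the following linear codes exist for all large $N$.
\begin{enumerate}
\item For each $b\ge N^{1/c}$, a code with $N$ blocks of length $b$ and at least $2^{cN}$ codewords in a ball of radius $(x+\eta)Nb$. Every nonzero codeword has at least $(\phi(x)/\theta-\eta)N$ nonzero blocks, and every nonzero block has weight at least $(\theta-\eta)b$.
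\item A code of length $N$ and distance at least $(\phi(x)-\eta)N$ with at least $2^{N^c}$ codewords in a ball of radius $(x+\eta)N$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:linear}.
\end{IEEEproof}

\begin{theorem}[Converse for LRCs]\label{thm:conv}
The following hold.
\begin{enumerate}
\item For each $\delta_1<\theta$ there is $c>0$ such that $L^*\ge e^{c\eps^2\mu}-1$ whenever $d\le\delta_1n$, $0<\eps\le c$, and $t\ge J(n,d)+\eps n$.
\item If $p>p_J$ and $\mu\to\infty$, then $\log L^*_{\mathrm{lin}}=\Omega(\min\{\mu,n^c\})$ for some $c>0$.
\item If $p>p^*$ and $p^*<\delta$, then $\log L^*=\Omega(n)$ and $\log L^*_{\mathrm{lin}}\ge n^{\Omega(1)}$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
1) Let $x=J(n,d)/n+\eps/2$. For small $\eps$, the slope of $\phi$ on $[0,x]$ is bounded below in terms of $\delta_1$ and $\theta$. So $\phi(x)\ge d/n+c_1\eps$ for some constant $0<c_1\le1/2$. Take the code of Lemma~\ref{lem:random} with $N=\mu$ and $\eta=c_1\eps$, and repeat each symbol $n_l$ times. The result has local distance $n_l\ge\varrho$ and distance at least $d$. All its words have weight at most $t$.

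2) Choose $p_J<x<\min\{p,\theta\}$, so that $\phi(x)>\delta$. Choose $\eta$ small and take $c$ from Lemma~\ref{lem:linear}. If $n_l\ge\mu^{1/c}$, use its first code with $N=\mu$ and $b=n_l$. This code has local distance at least $(\theta-\eta)n_l\ge\varrho$ and distance at least $(\phi(x)-2\eta)n\ge d$. Otherwise $\mu\ge n^{c/(1+c)}$. We then use the second code with $N=\mu$ and repeat each symbol $n_l$ times.

3) It suffices to find, in every subsequence, a further subsequence on which the claims hold. If $n_l$ is bounded, they follow from 1) and 2). So let $n_l\to\infty$.

Since $p^*<\delta$, we have $\tau^*=J(sn_l,d_s)$ for some $s$ with $d\le d_s\le\theta sn_l$. We may assume that $s/\mu\to\nu>0$ and $d_s/(sn_l)\to\gamma\le\theta$. Then $\nu J(1,\gamma)=p^*<\delta\le\nu\gamma$, which forces $\gamma<\theta$. Choose $x<\theta$ and $\eta>0$ with
\[
\phi(x)-\eta\ge\gamma+2\eta,\qquad\nu(x+\eta)<p .
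\]
Let $\mathcal B$ be the code of Lemma~\ref{lem:random} of length $n_l$. By the Gilbert--Varshamov bound there is a code of length $s$ over the alphabet $\mathcal B$ with distance at least $(1-\eta)s$ and at least $(|\mathcal B|^\eta/2)^s=e^{\Omega(n)}$ words. Write these words in the first $s$ repair sets and zeros in the others. For large $n$, the local distance is at least $(\gamma+2\eta)n_l\ge d_s/s\ge\varrho$, the distance is at least $(\gamma+\eta)sn_l\ge d$, and all weights are at most $t$.

For linear codes, use 2) if $n_l<\sqrt n$. Otherwise take the second code of Lemma~\ref{lem:linear} with $N=n_l$. Write the same codeword in each of the first $s$ repair sets and zeros in the others. Each nonzero word then has weight at least $d_s/s$ in each of these $s$ sets, and a ball of radius $t$ contains $2^{n_l^c}$ codewords.
\end{IEEEproof}

Lemma~\ref{lem:johnson} and Theorems~\ref{thm:main} and~\ref{thm:conv} together determine the order of the logarithm of the list size.

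\begin{corollary}\label{cor:three}
In the regime \eqref{eq:regime} with $p^*<\delta$,
\[
\log(2L^*)=\begin{cases}\Theta(1),&\text{if }p<p_J,\\ \Theta(\mu),&\text{if }p_J<p<p^*,\\ \Theta(n),&\text{if }p>p^*.\end{cases}
\]
In the middle range, each of $L^*$ and $L^*_{\mathrm{lin}}$ is polynomial in $n$ if and only if $\mu=O(\log n)$.
\end{corollary}

For $\mu\to\infty$ the condition $p^*<\delta$ always holds. If moreover $\delta_l>\delta$, then $p^*=\lim\tau_g/n$ by Corollary~\ref{cor:lrc}. So the radius in \eqref{eq:old} is asymptotically optimal.

\begin{remark}
For fixed $\mu$ and $p^*<\delta$, the list size for large $n$ has exact order $1/(p^*-p)$ as $p\uparrow p^*$.

For the upper bound, if $\theta sn_l\le(d+\tau^*)/2$, then $d_s-\Phi(sn_l,t)\ge(d-\tau^*)/2$. Otherwise $\Phi(sn_l,\cdot)$ has slope at least $2(d-\tau^*)/(d+\tau^*)$ on $[t,\tau^*]$. So $\max_s\Lambda_s(t)=O(n/(\tau^*-t))$ in \eqref{eq:main}.

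For the lower bound, take $s,\nu,\gamma$ as in the proof above, a large integer $M$, and $x=J(1,\gamma)-\gamma/(4M)$. Draw $n_l$ independent, uniformly shuffled columns of height $M$. In each column, let the symbol counts be $M(1-x)$ for zero and $Mx/(q-1)$ for every other symbol, randomly rounded to adjacent integers so that their means and their sum are preserved. Two rows differ in a column with probability at least $(M^2\phi(x)-q/4)/(M(M-1))>\gamma$. Repeating each row in $s$ repair sets shows that $L^*\ge M$ for large $n$ whenever $p>p^*-\delta/(4M)$.
\end{remark}

\begin{remark}\label{rem:log}
Theorem~\ref{thm:near} and part 1) of Theorem~\ref{thm:conv} differ by a factor $\log(1/\eps)$ in the exponent. This is the gap between the Gilbert--Varshamov bound and the bound of \cite{MRRW} for binary codes of relative distance $1/2-\eps$.

Indeed, take such a code of length $N$ and give each word its own nonzero symbol $*$. Replace its bits by $(0,*)$ and $(*,0)$, and append $\lceil4\eps N\rceil$ copies of $*$. The result has length $\mu=2N+\lceil4\eps N\rceil$, distance at least $3\mu/4$, and weights at most $(1/2+\eps)\mu+1$. Repeating each symbol gives an LRC. For $\theta=1$ we have $J(1,3/4)=1/2$. So removing the factor from Theorem~\ref{thm:near} would also remove it for binary codes.
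\end{remark}

\subsection{Optimal LRCs and PMDS Codes}

The codes above have low rate. Over a large field they can be enlarged to optimal codes by a general-position argument, of the kind used to show that PMDS codes exist \cite{GHJY}. For $E\subseteq[n]$ put
\[
\omega(E)=\sum_{j}\big(|E\cap\Rs_j|-\varrho+1\big)_+ .
\]

\begin{lemma}\label{lem:embed}
Let $\code_0$ be a linear code over $\F_q$ with local distance at least $\varrho$. Let $\F$ be an extension field with $|\F|>2^n$, and let $k\in\{r,2r,\dots,\mu r\}$.
\begin{enumerate}
\item If $\code_0$ has distance at least $(m-1)n_l+\varrho$, then it is contained in an optimal LRC of dimension $k$ over $\F$.
\item If $\omega(\supp c)>h$ for all nonzero $c\in\code_0$, then it is contained in a PMDS code of dimension $k$ over $\F$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:embed}.
\end{IEEEproof}

\begin{theorem}[Converse for Optimal LRCs and PMDS Codes]\label{thm:convopt}
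Consider the regime \eqref{eq:regime} with $\theta=1$ and $d=(m-1)n_l+\varrho$. The following codes exist over fields of size $2^{O(n)}$.
\begin{enumerate}
\item If $p>p_J$ and $\mu\to\infty$, PMDS codes with $2^{\Omega(\min\{\mu,n^c\})}$ codewords in a ball of radius $t$, for some $c>0$.
\item If $\tau^*=\tL$ and $p>p^*$, optimal LRCs with $2^{n^{\Omega(1)}}$ codewords in a ball of radius $t$.
\item If $\tau^*=\tP$ and $p>p^*$, PMDS codes with $2^{n^{\Omega(1)}}$ codewords in a ball of radius $t$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
1) Choose $p_J<x<\min\{p,1\}$, so that $2x-x^2>\delta$. Take a large fixed prime power $q$ and a small $\eta$, and let $\code_0$ be the code in part 2) of the proof of Theorem~\ref{thm:conv}. Each nonzero word has at least $(2x-x^2-O(1/q+\eta))\mu$ nonzero repair sets. Each of these has weight at least $(1-1/q-\eta)n_l\ge\varrho$, and so contributes at least $r-(1/q+\eta)n_l$ to $\omega$. The ratio $n_l/r$ is bounded, and $h=(m-1)r\le(d/n)\mu r$. Hence $\omega(\supp c)>h$ for all nonzero $c\in\code_0$, and Lemma~\ref{lem:embed} applies.

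2) and 3) We again pass to subsequences. If $n_l<\sqrt n$, part 1) suffices. Otherwise $n_l\to\infty$, and we claim that $p^*<\delta$. For $\mu\to\infty$ this is Remark~\ref{rem:rates}. For bounded $\mu$ it follows from $\tau^*\le J(mn_l,d)$ and $d=mn_l-r+1$.

As in part 3) of the proof of Theorem~\ref{thm:conv}, we obtain $s$, $\nu$, and $\gamma<1$ with $\nu J(1,\gamma)<p$. For a large fixed $q$, we have $\gamma<1-1/q$, and the last inequality also holds for the $q$-ary Johnson radius. The linear code $\code_0$ built there has $2^{n^{\Omega(1)}}$ words in a ball of radius $t$. Each nonzero word is supported on $s$ repair sets and has weight at least $d_s/s>\varrho-1$ in each. So $\code_0$ has local distance at least $\varrho$ and distance at least $d_s\ge d$. For the PMDS profile, also $\omega(\supp c)\ge d_s-s(\varrho-1)>h$. Lemma~\ref{lem:embed} completes the proof.
\end{IEEEproof}

\begin{remark}
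The restriction on $\mu$ cannot be dropped even for Tamo--Barg codes. For $N=16^i$, the full-length RS code of rate $1/4$ over $\F_N$ has $N^{\Omega(\log N)}$ words in a ball of relative radius $1/2+o(1)$ \cite[Thm.~1.1]{AGG}. Consider the Tamo--Barg code on all of $\F_{N^2}$ with the polynomial $X^N+X$ and $k/r=N/4$. It has $\mu=n_l=N$ and $\delta=3/4$, and it contains that RS code with each symbol repeated $N$ times. Its lists are therefore superpolynomial at relative radius $p_J+o(1)$. This is below $\tau_g/n$ by a constant whenever $\delta_l>3/4$.
\end{remark}

\section{Conclusion}\label{sec:concl}

For constant relative distances, we determined the radius up to which the list size of an LRC or a PMDS code is bounded in terms of the number of repair sets alone. Between the Johnson radius and this threshold, the worst-case list size of LRCs is $2^{\Theta(\mu)}$. For GRS-subcode LRCs the list can be found in time $2^{O(\mu)}\mathrm{poly}(n,q)$.

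Several questions remain. We did not determine the constant in the exponent, and Remark~\ref{rem:log} shows that even its order near the Johnson radius is tied to the rate--distance problem for binary codes. For linear codes our lower bounds match the upper bound only for $\mu\le n^c$, and they are $2^{n^{\Omega(1)}}$ otherwise. For optimal LRCs and PMDS codes they use fields of exponential size. Finally, Theorems~\ref{thm:near} and~\ref{thm:pmds} are combinatorial, and we give no efficient decoders that attain them.

\appendix

\subsection{Proof of Lemma~\ref{lem:lp}}\label{app:lp}

Divide each $z_i$ by the norm of its projection. The projections become unit vectors $y_i\in\mathbb R^D$. The new Gram matrix $G$ satisfies $G_{ii}\le1/g$ and $G_{ij}\le\lambda$ for $i\ne j$. It splits as $G=Y+Z$, where $Y_{ij}=\langle y_i,y_j\rangle$ and $Z\succeq0$.

Let $Q_0,Q_1,\dots$ be the Gegenbauer polynomials of the unit sphere in $\mathbb R^D$, normalized to have value $1$ at $1$. Applying any of them to the entries of $Y$ gives a positive semidefinite matrix \cite{Schoenberg}. They satisfy
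\[
(2i+D-2)\,xQ_i(x)=(i+D-2)Q_{i+1}(x)+iQ_{i-1}(x).
\]
The coefficient of $Q_\ell$ in $xQ_{\ell-1}$ and the coefficient of $Q_{\ell-1}$ in $xQ_\ell$ are, respectively,
\[
a=\frac{\ell+D-3}{2\ell+D-4}\ge\frac12,\qquad b=\frac{\ell}{2\ell+D-2}\ge\frac{16\lambda^2}{32\lambda^2+1}\ge8\lambda^2 .
\]
Let $f=\sqrt b\,Q_{\ell-1}+\sqrt a\,Q_\ell$. Then $xf-\sqrt{ab}\,f$ is a nonnegative combination of Gegenbauer polynomials, and $\sqrt{ab}\ge2\lambda$.

The matrix $F=(f(Y_{ij})/f(1))$ is positive semidefinite with unit diagonal. Its rank is at most $\binom{D+\ell}\ell$, the dimension of the space of polynomials of degree at most $\ell$ in $D$ variables. Write $\circ$ for the entrywise product. The property of $f$ gives $Y\circ F\succeq2\lambda F$, and the Schur product theorem gives $Z\circ F\succeq0$. Hence $G\circ F-\lambda F\succeq\lambda F$. Taking the trace inner product with $F$,
\[
\frac Lg\ge\sum_{i,j}(G_{ij}-\lambda)F_{ij}^2\ge\lambda\operatorname{tr}(F^2)\ge\frac{\lambda L^2}{\operatorname{rank}F}.
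\]
The first inequality holds because the off-diagonal terms are at most zero. This proves the lemma.

\subsection{Proof of Lemma~\ref{lem:linear}}\label{app:linear}

We may assume that $\eta$ is small. Put $\eta_1=\eta/3$ and $a=1-x/\theta$, so that $\phi(x)/\theta=1-a^2$. Choose $0<\xi<1$ with $a^{2-\xi}\le a^2+\eta_1/2$. Let $Q$ be the least power of $q$ with $Q^{\xi/2}\ge2N$, and put
\[
\ell=\Big\lfloor\frac{\eta_1^2N}{8\ln Q}\Big\rfloor,\qquad D=\lceil(2-\xi)\ell\rceil\le2\ell .
\]

\emph{A dense coset.} Let $\mathcal B\subseteq\F_Q^Q$ be an RS code of distance $D$. It has $Q^{D-1}\le Q^{(2-\xi)\ell}$ cosets. There are $\binom Q\ell(Q-1)^\ell\ge(Q^2/(2\ell))^\ell$ vectors of weight $\ell$. Some coset therefore contains a set $X$ of at least $(Q^\xi/(2\ell))^\ell\ge Q^{\xi\ell/2}$ such vectors. For large $N$ this gives $\ln|X|\ge\xi\eta_1^2N/32$.

\emph{The blocks.} Choose $T_1,\dots,T_N\subseteq[Q]$ by including each element in each set independently with probability $1-a^{1/\ell}$. A given $\ell$-set misses $T_j$ with probability $a$. A given $D$-set misses it with probability at most $a^{2-\xi}$. We require that
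\begin{itemize}
\item every $\ell$-set meets at most $(1-a+\eta_1)N$ of the $T_j$, and
\item every $D$-set meets at least $(1-a^2-\eta_1)N$ of the $T_j$.
\end{itemize}
There are at most $2Q^{2\ell}\le2e^{\eta_1^2N/4}$ conditions. By Hoeffding's inequality each fails with probability at most $e^{-\eta_1^2N/2}$. So suitable sets exist for large $N$.

\emph{The inner code.} Let $\psi\colon\F_Q^Q\to\F_q^b$ be a random $\F_q$-linear map. With positive probability it sends every nonzero vector to a word of weight between $(\theta-\eta_1)b$ and $(\theta+\eta_1)b$, provided that $2Q^Qe^{-2\eta_1^2b}<1$. Since $Q\le q(2N)^{2/\xi}$, this holds for $b\ge N^{1/c}$ when $c<1$ is small and $N$ is large.

Let $y_T$ denote $y$ with its entries outside $T$ set to zero, and define $\Psi(y)=(\psi(y_{T_1}),\dots,\psi(y_{T_N}))$. The map $\Psi$ is injective on $\mathcal B$, and the code $\Psi(\mathcal B)$ has the stated block weights. Fix $y_0\in X$. For $y\in X$, the distinct codewords $\Psi(y-y_0)$ are within distance
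\[
(1-a+\eta_1)(\theta+\eta_1)Nb\le(x+\eta)Nb
\]
of $-\Psi(y_0)$. This proves 1).

For 2), apply 1) with $\eta/3$ in place of $\eta$, using $N'=\lfloor N^{c/2}\rfloor$ blocks of length $\lfloor N/N'\rfloor$. Pad with zeros to length $N$ and decrease $c$.

\subsection{Proof of Lemma~\ref{lem:embed}}\label{app:embed}

We use the following fact twice. Let $U_0$ be a subspace of a finite-dimensional $\F$-space $U$. Suppose it meets each of at most $2^n$ subspaces $U_E$ trivially, and let $\kappa=\max_E\dim U_E$. Then $U_0$ lies in a subspace of codimension $\kappa$ that also meets every $U_E$ trivially. Indeed, while the codimension of $U_0$ exceeds $\kappa$, the spaces $U_0+U_E$ are proper. As $|\F|>2^n$, they do not cover $U$, and we can add to $U_0$ a vector outside their union.

Replace $\code_0$ by its $\F$-span. The span has a nonzero word supported in a set $E$ only if $\code_0$ has one, and the same holds for the local codes. So the hypotheses are preserved.

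In each repair set, apply the fact to the coordinate subspaces of dimension $\varrho-1$. This gives $[n_l,r,\varrho]$ MDS codes $\mathcal M_j\supseteq\code_0|_{\Rs_j}$. Let $U=\bigoplus_j\mathcal M_j$, which has dimension $\mu r$. The words of $U$ supported in $E$ form a subspace $U_E$ of dimension $\omega(E)$.

For 1), apply the fact to all $E$ of size $(m-1)n_l+\varrho-1$. If $i$ repair sets contribute to $\omega(E)$, then $\omega(E)\le\min\{ir,\ |E|-i(\varrho-1)\}$. The first term is at most $h=(m-1)r$ for $i\le m-1$, and the second is at most $h$ for $i\ge m$. The value $h$ is attained when $E$ contains $m-1$ full repair sets. We obtain a code of dimension $\mu r-h=k$ and distance at least $(m-1)n_l+\varrho$.

For 2), apply the fact to all $E$ with $\omega(E)\le h$. The resulting code has dimension $k$, and its nonzero words satisfy $\omega(\supp c)\ge h+1$. After $\varrho-1$ positions are deleted from each repair set, every nonzero word still has weight at least $h+1$. The punctured code is therefore a $[\mu r,k,h+1]$ MDS code. Since $k\ge r$, each local code has dimension $r$ and equals $\mathcal M_j$. Hence the code is PMDS.

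\end{document}
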